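\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{times}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}

\newcommand{\K}{{\Bbbk}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fiber}{{\mathcal F}(I)}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{The blowup algebra of an arrangement, one pole at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A30, 14N20; Secondary 13C14}
\keywords{Rees algebra, fiber type, Orlik-Terao algebra, Cohen-Macaulay, deletion and contraction.}

\begin{abstract}
\noindent A short proof is given of the theorem of Garrousian, Simis and Toh\u aneanu that the ideal of $(n-1)$-fold products of a central arrangement of size $n$ is of fiber type and has a Cohen-Macaulay Rees algebra. Both assertions come from one lemma, by which an element of the Rees algebra with no pole along a hyperplane lies in the Rees algebra of the deletion. The same argument identifies the special fiber with the Orlik-Terao algebra and shows that it is Cohen-Macaulay, a result of Proudfoot and Speyer.
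\end{abstract}
\maketitle

\section*{Introduction}

Let $\A$ be a central arrangement defined by linear forms $\ell_1,\ldots,\ell_n$ in $R=\K[x_1,\ldots,x_k]$, where $\K$ is any field. This note is concerned with the graph of the rational map
\[
\mathbb P^{k-1}\dashrightarrow \mathbb P^{n-1},\quad x\mapsto (1/\ell_1(x):\cdots:1/\ell_n(x)).
\]
The bihomogeneous coordinate ring of its closure is the Rees algebra of the ideal $I\subset R$ of $(n-1)$-fold products of the $\ell_i$. Garrousian, Simis and Toh\u aneanu proved that $I$ is of fiber type, with the Orlik-Terao algebra as special fiber, and that its Rees algebra is Cohen-Macaulay \cite[Theorems 2.4, 4.2 and 4.9]{GST}. We reprove these statements in full (Theorems~\ref{fiber_type} and~\ref{CM}), using only textbook properties of depth.

In \cite{GST} the Cohen-Macaulay property is reached by way of the symmetric algebra. The Rees ideal is first written as a colon ideal, and two more inductions then bound the depths of the symmetric algebra and of an auxiliary quotient \cite[4.4 and 4.6--4.8]{GST}. Fink, Speyer and Woo \cite{FSW} obtained the equations again from a Gr\"obner degeneration and the multidegree formula of Huh and Katz \cite{HK}. They asked whether the Cohen-Macaulay property could be recovered by shelling the resulting complex; see \cite{BM} for shellings of related complexes. More recently, Eur, Fink and Larson \cite{EFL} proved vanishing theorems on wonderful varieties, which yield in particular that the higher order Orlik-Terao algebras are Cohen-Macaulay.

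The proof below needs no symmetric algebra, degeneration or vanishing theorem. We realize the Rees algebra as $B=R[t,t/\ell_1,\ldots,t/\ell_n]$ and write $B'$, $B''$ for the algebras of the deletion and the contraction of $\ell_n$. The one lemma with any content says that an element of $B$ without a pole along $\ell_n=0$ belongs to $B'$. It gives at once, for $y=t/\ell_n$ and a single ideal $K\subset B'$,
\[
B''\simeq B'/K\qquad\text{and}\qquad B/yB\simeq B'/yK.
\]
Since $K$ and $yK$ are isomorphic modules, depth passes from $B'$ and $B''$ to $B$. The equations of $B$ are read off the same lemma, and the Cohen-Macaulayness of the Orlik-Terao algebra \cite{PS} follows by restricting to one part of the bigrading.

Several ingredients have earlier sources. Lowering the degree in one variable by lifting relations from the contraction, with proportional forms allowed, is the method of \cite[Theorem 4.2]{GST}. Here it is applied to every function without a pole, and not only to the zero function; this is what makes it yield the Cohen-Macaulay property as well. The extra generator $t$ lets the induction start from the empty arrangement, so that the Rees algebra needs no separate treatment of coloops or of small ranks. Comparing the quotients by two isomorphic ideals is the standard mechanism of elementary biliaison, in the form that Klein and Rajchgot \cite{KR} attach to a geometric vertex decomposition. Adjoining an element $y$ with $yK\subset B'$ goes back to the construction of Kustin and Miller \cite{KM}. A degeneration counterpart of the deletion-contraction step, for reciprocal planes, appears in \cite[Proposition 4.1]{SV}.

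The note has four sections. The first two recall what is needed from commutative algebra and from arrangements. The third sets up the algebra $B$ and proves the lemma on poles, and the fourth derives the theorems.

\section{Blowup algebras and depth}

Let $I=\langle f_1,\ldots,f_n\rangle\subset R$ be generated by forms of equal degree. Put $\fm=\langle x_1,\ldots,x_k\rangle$, $S=\K[y_1,\ldots,y_n]$ and $T=R[y_1,\ldots,y_n]$. The \emph{Rees ideal} $\cI$ is the kernel of the $R$-algebra surjection $T\to R[It]$, $y_i\mapsto f_it$. Its elements of degree one in the $y_i$ generate the ideal $\cI_1$ of the symmetric algebra. The \emph{special fiber} is $\fiber=T/(\cI+\fm T)$, and $I$ is of \emph{fiber type} if $\cI=\cI_1+(\cI\cap S)T$.

By a graded algebra we mean a finitely generated $\mathbb N$-graded $\K$-algebra whose part of degree zero is $\K$. Depth is taken at the irrelevant ideal. Such an algebra is Cohen-Macaulay if and only if its depth is at least its dimension, and factoring out a homogeneous nonzerodivisor of positive degree lowers the depth by one. For an exact sequence $0\to L\to M\to N\to 0$ of finitely generated graded modules, the depth lemma gives
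\[
\depth L\geq\min\{\depth M,\ \depth N+1\},\qquad \depth N\geq\min\{\depth M,\ \depth L-1\}.
\]
See \cite[1.2.9, 1.2.10 and 2.1.27]{BH}.

\begin{lem}\label{depth}
Let $B'\subset B=B'[y]$ be graded domains, with $y\neq0$ homogeneous of positive degree. Let $K\subsetneq B'$ be a homogeneous ideal such that $B'\cap yB=yK$. If $\depth B'\geq d$ and $\depth B'/K\geq d-1$, then $\depth B\geq d$.
\end{lem}

\begin{proof}
The map $B'\to B/yB$ is onto, with kernel $yK$. Up to a shift, we thus have exact sequences of graded $B'$-modules
\[
0\lar K\lar B'\lar B'/K\lar 0,\qquad 0\lar K\stackrel{\cdot y}{\lar} B'\lar B/yB\lar 0.
\]
The first gives $\depth K\geq d$, and then the second gives $\depth B/yB\geq d-1$. As $y$ is a nonzerodivisor on $B$, the claim follows.
\end{proof}

\section{Arrangements and the Orlik-Terao algebra}

From now on an \emph{arrangement} is any list $\A=(\ell_1,\ldots,\ell_n)$ of $n\geq0$ nonzero linear forms in $R$. The forms may be proportional, and their \emph{rank}, the dimension of their span, may be less than $k$.

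A \emph{dependency} $D$ is a relation $\sum_{i\in U}c_i\ell_i=0$, with $\emptyset\neq U\subset\{1,\ldots,n\}$ and $c_i\in\K$. Writing $y_U=\prod_{i\in U}y_i$, set
\[
\partial D=\sum_{i\in U}c_i\,y_{U\setminus\{i\}}\in S.
\]
These polynomials generate the \emph{Orlik-Terao ideal} $\partial(\A)\subset S$, and $\OT(\A)=S/\partial(\A)$ is the \emph{Orlik-Terao algebra} (see \cite{OT}). We allow some $c_i$ to be zero. This does not change the ideal, since including such an index only multiplies $\partial D$ by $y_i$.

For $n\geq1$, the \emph{deletion} is $\A'=(\ell_1,\ldots,\ell_{n-1})$. If $\ell_n$ is proportional to no other member of $\A$, the \emph{contraction} $\A''$ is the list of residues of $\ell_1,\ldots,\ell_{n-1}$ in $R''=R/\langle\ell_n\rangle$. It is an arrangement of size $n-1$ in a polynomial ring in $k-1$ variables. Objects attached to $\A'$ and $\A''$ will carry one and two primes, respectively.

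\section{The blowup algebra of the $(n-1)$-fold products}

\subsection{A model inside the function field}\label{model}

Define
\[
B=R[t,\,t/\ell_1,\ldots,t/\ell_n]\subset\K(x_1,\ldots,x_k,t),
\]
a domain of dimension $k+1$. Let $P=T[t]$ and let $\varphi:P\to B$ be the $R[t]$-algebra surjection with $\varphi(y_i)=t/\ell_i$. Both rings are bigraded by
\[
\deg x_j=(1,0),\qquad \deg y_i=(0,1),\qquad \deg t=(1,1),
\]
and the total degree makes them graded algebras. Consider the ideal
\[
J=\langle \ell_1y_1-t,\ldots,\ell_ny_n-t\rangle+\partial(\A)P.
\]
One has $J\subset\ker\varphi$, because $\varphi(\partial D)=t^{|U|-1}\big(\sum_{i\in U}c_i\ell_i\big)/\prod_{i\in U}\ell_i=0$.

Suppose $n\geq1$. Put $f=\ell_1\cdots\ell_n$, $f_i=f/\ell_i$ and $I=\langle f_1,\ldots,f_n\rangle$, the ideal of $(n-1)$-fold products. The generator $t=\ell_1\cdot(t/\ell_1)$ of $B$ is now redundant, and the substitution $t\mapsto ft$ sends $t/\ell_i$ to $f_it$. Hence
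\begin{equation}\label{rees}
B\simeq R[It]\qquad\text{and}\qquad \cI=T\cap\ker\varphi.
\end{equation}

\subsection{A lemma on poles}\label{poles}

In this subsection $n\geq 1$, and $\ell_n$ is proportional to no other member of $\A$. Put $y=t/\ell_n$, so that $P=P'[y_n]$ and $B=B'[y]$. Let $\nu$ be the $\ell_n$-adic valuation on $\K(x_1,\ldots,x_k,t)$, with $\nu(0)=\infty$. Then $\nu(y)=-1$, while $\nu\geq0$ on $B'$. Reduction modulo $\ell_n$ is a bigraded surjection $B'\to B''$, with kernel
\[
K=\{b\in B'\mid \nu(b)\geq1\}.
\]

\begin{lem}\label{key}
Assume that $\ker\varphi''=J''$. If $F\in P$ satisfies $\nu(\varphi(F))\geq0$, then $F\in P'+J$. Consequently,
\[
B'=\{b\in B\mid\nu(b)\geq0\}.
\]
\end{lem}

\begin{proof}
Let $Q\subset P'$ be the preimage of $K$. We first show that
\begin{equation}\label{lower}
y_nQ\subset P'+J.
\end{equation}
The ideal $Q$ is the kernel of $P'\to P'/\langle\ell_n\rangle=P''\to B''$. By assumption it is therefore generated by $\ell_n$, the $\ell_iy_i-t$ with $i<n$, and the $\partial D$ with $D$ a dependency of $\A''$. As $P'+J$ is a $P'$-module, it suffices to check \eqref{lower} on these generators. The $\ell_iy_i-t$ lie in $J$, and $y_n\ell_n\equiv t$ modulo $J$. Finally, a dependency $D$ of $\A''$ lifts to a dependency $\sum_{i\in U}c_i\ell_i+c\,\ell_n=0$ of $\A$, for some $c\in\K$. The polynomial attached to the latter is $y_n\,\partial D+c\,y_U$, so $y_n\,\partial D\equiv-c\,y_U\in P'$ modulo $J$. This proves \eqref{lower}.

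Now write $F=G_my_n^m+\cdots+G_1y_n+G_0$ with $G_j\in P'$, and suppose $m\geq1$. Both $\varphi(F)$ and the terms $\varphi(G_j)y^j$ with $j<m$ have valuation at least $1-m$. Hence so does $\varphi(G_m)y^m$, which means that $G_m\in Q$. By \eqref{lower}, $F$ is congruent modulo $J$ to a polynomial of degree at most $m-1$ in $y_n$. This polynomial has the same image under $\varphi$, so we may repeat the step until $m=0$. The last assertion follows on applying $\varphi$.
\end{proof}

\section{The main theorems}

Each induction below is on $n$, for all $k$ simultaneously.

\subsection{The fiber type property}

\begin{thm}\label{fiber_type}
For every arrangement, $\ker\varphi=J$. If $n\geq1$, the Rees ideal of the ideal $I$ of $(n-1)$-fold products is
\[
\cI=\langle\ell_iy_i-\ell_1y_1\mid 2\leq i\leq n\rangle+\partial(\A)T.
\]
In particular, $\cI\cap S=\partial(\A)$, the ideal $I$ is of fiber type, and $\fiber\simeq\OT(\A)$ as graded algebras.
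\end{thm}

\begin{proof}
For $n=0$ the map $\varphi$ is the identity of $R[t]$. Let $n\geq1$ and $F\in\ker\varphi$. We claim that $F\in P'+J$. If $\ell_n=c\,\ell_j$ for some $j<n$, then $y_j-c\,y_n\in J$ with $c\neq 0$, so $P=P'+J$. Otherwise Lemma~\ref{key} applies, its assumption being the inductive hypothesis for $\A''$. Thus $F$ is congruent modulo $J$ to an element of $P'\cap\ker\varphi=\ker\varphi'$. By induction $\ker\varphi'=J'\subset J$, and hence $F\in J$.

The retraction $P\to T$, $t\mapsto\ell_1y_1$, commutes with $\varphi$. By \eqref{rees} it maps $J=\ker\varphi$ onto $\cI$, which gives the displayed formula. Setting $x_1=\cdots=x_k=0$ in the formula shows that $\cI\cap S=\partial(\A)$ and $\fiber\simeq S/\partial(\A)$. Since the $\ell_iy_i-\ell_1y_1$ belong to $\cI_1$, the ideal $I$ is of fiber type.
\end{proof}

\subsection{The Cohen-Macaulay property}

\begin{thm}\label{CM}
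For every arrangement, $B$ is Cohen-Macaulay. In particular, the Rees algebra of the ideal of $(n-1)$-fold products is Cohen-Macaulay.
\end{thm}

\begin{proof}
We show that $\depth B\geq k+1$. If $n=0$, then $B=R[t]$. If $\ell_n$ is proportional to another member of $\A$, then $B=B'$ and induction applies. Otherwise we are in the setting of Subsection~\ref{poles}, and Lemma~\ref{key} is available by Theorem~\ref{fiber_type}. Using it twice, we find that for $b\in B$
\begin{equation}\label{equiv}
yb\in B'\iff\nu(b)\geq1\iff b\in K.
\end{equation}
That is, $B'\cap yB=yK$. By induction $\depth B'\geq k+1$, and $B'/K\simeq B''$ has depth at least $k$. Lemma~\ref{depth} completes the proof.
\end{proof}

\begin{exm}
Take $\A=(x_1,x_2,x_1+x_2)$. Then $B'\simeq\K[x_1,x_2,y_1,y_2]/\langle x_1y_1-x_2y_2\rangle$ and $K=\langle x_1+x_2,\,y_1+y_2\rangle$. Multiplication by $y$ carries these generators to $x_1y_1$ and $y_1y_2$. Thus
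\[
B/yB\simeq\K[x_1,x_2,y_1,y_2]/\langle x_1y_1,\,y_1y_2,\,x_2y_2\rangle.
\]
The two-dimensional domain $B'/K$ and this reducible ring are both Cohen-Macaulay, because they are quotients of $B'$ by isomorphic ideals of depth three.
\end{exm}

In \cite[Corollary 4.10]{GST} the theorem of Proudfoot and Speyer is deduced with the help of a separate result of Simis and Vasconcelos. Here it is already contained in \eqref{equiv}.

\begin{cor}[\cite{PS}]
The Orlik-Terao algebra of any arrangement is Cohen-Macaulay.
\end{cor}

\begin{proof}
Let $C=\K[t/\ell_1,\ldots,t/\ell_n]$, the part of $B$ in bidegrees $(0,*)$. By Theorem~\ref{fiber_type}, $C\simeq\OT(\A)$. Its fraction field is $\K(\ell_1/t,\ldots,\ell_n/t)$, so $\dim C$ is the rank $r$ of $\A$.

If $n=0$, then $C=\K$. If $\ell_n$ is proportional to another member of $\A$, then $C=C'$. If $\ell_n$ is not in the span of the other members, then $C=C'[y]$ is a polynomial ring over $C'$, since the dimension goes up. In these cases the claim is clear or follows by induction.

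In the remaining case $\A'$ has rank $r$ and $\A''$ has rank $r-1$. Put $K_0=K\cap C'$. Restricting $B'/K\simeq B''$ and \eqref{equiv} to bidegrees $(0,*)$ gives $C'/K_0\simeq C''$ and $C'\cap yC=yK_0$. By induction and Lemma~\ref{depth}, $\depth C\geq r$.
\end{proof}

\end{document}
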